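\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\calK}{\mathcal K}
\newcommand{\calC}{\mathcal C}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\per}{per}

\title[]{The Averkov--Borger--Soprunov conjecture and the Rogers--Shephard inequality for mixed volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52A39, 52A40, 52B20}

\begin{document}

\begin{abstract}
We find the largest possible volume of $\pm K_1\pm\dots\pm K_\ell$ when $K_1,\dots,K_n\subset\RR^n$ are convex bodies of volume at least one with prescribed mixed volume, and we determine all extremizers. If the signs agree, this settles a conjecture of Averkov, Borger, and Soprunov from 2020. If they do not, the result extends the Rogers--Shephard inequality and the extremizers are homothetic simplices. We also show that replacing $n$ arbitrary convex bodies by their difference bodies multiplies the mixed volume by at most $4^n$, and that the base $4$ is optimal.
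\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A classical consequence of the Alexandrov--Fenchel inequality is that the mixed volume of convex bodies $K_1,\dots,K_n\subset\RR^n$ dominates the geometric mean of their volumes:
\begin{align}
\label{eq:geom}
\vol_n(K_1)\cdots\vol_n(K_n)\leq V(K_1,\dots,K_n)^n.
\end{align}
Thus, if none of the bodies is small, a bound on the mixed volume prevents each of them from being large. It is less obvious how well the mixed volume controls the Minkowski sum $K_1+\dots+K_n$, whose volume also reflects the relative position of the summands.

This question comes from algebraic geometry. For lattice polytopes, write $\Vol:=n!\vol_n$ and $\MV:=n!\,V$. By Bernstein's theorem \cite{Bernstein}, $\MV(P_1,\dots,P_n)$ counts the solutions in the complex torus of a general polynomial system with Newton polytopes $P_1,\dots,P_n$. Call the tuple \emph{irreducible} if the sum of any $k$ of its members, $0<k<n$, has dimension greater than $k$. In his classification of general systems solvable by radicals, Esterov \cite{Esterov} proved that, up to lattice equivalence, only finitely many irreducible tuples have a given mixed volume $m$. His proof gives $\Vol(P_1+\dots+P_n)=O(m^{2^n})$, and he asked for a sharper bound.

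Averkov, Borger, and Soprunov \cite{ABS} proposed an exact answer for bodies of full dimension. They conjectured that if $\vol_n(K_i)\geq1$ for all $i$ and $V(K_1,\dots,K_n)=m$, then for $1\leq\ell\leq n$,
\begin{align}
\label{eq:ABS}
\vol_n(K_1+\dots+K_\ell)\leq(m+\ell-1)^n.
\end{align}
Equality holds when $K_1=mA$ and $K_2=\dots=K_n=A$ for a body $A$ of unit volume. The case $\ell=1$ follows from \eqref{eq:geom}. Averkov, Borger, and Soprunov proved the conjecture for $n\leq3$, and in every dimension they obtained the bound $O(m^n)$ with a constant depending on $n$. To our knowledge, \eqref{eq:ABS} has remained open for $n\geq4$.

When some of the summands are reflected, the shape of the bodies begins to matter. The model result is the inequality of Rogers and Shephard \cite{RS},
\begin{align}
\label{eq:RS}
\vol_n(K-K)\leq\binom{2n}{n}\vol_n(K),
\end{align}
which is sharp for simplices. Kotrbat\'y and Mouamine \cite{KM} recently proved Godbersen's refinement
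\begin{align}
\label{eq:God}
V(K[k],-K[n-k])\leq\binom nk\vol_n(K),
\end{align}
and with it the unbalanced form of \eqref{eq:RS} conjectured by Artstein-Avidan and Putterman \cite{AP}. Their idea is to read the left-hand side as a mixed volume in $\RR^{2n}$ involving the diagonal $\Delta K=\{(x,x):x\in K\}$, and then to enlarge $\Delta K$ to $K\times K$. The equality cases for general convex bodies were subsequently determined in \cite{FPS,FKMW}.

\subsection{Our results}

We prove \eqref{eq:ABS} in all dimensions, as part of a sharp bound that allows arbitrary signs. Put
$$
R_n(x,y):=\sum_{k=0}^n\binom nk^2x^ky^{n-k},
$$
so that $R_n(x,0)=x^n$ and $R_n(1,1)=\binom{2n}n$.

\begin{theorem}
\label{thm:A}
Let $n\geq2$ and let $K_1,\dots,K_n\subset\RR^n$ be convex bodies of volume at least $1$ with $V(K_1,\dots,K_n)=m$. Let $I,J\subset\{1,\dots,n\}$ be disjoint sets of sizes $p\geq1$ and $q$, where $q=0$ or $q\geq p$. Then
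\begin{align}
\label{eq:A}
\vol_n\Big(\sum_{i\in I}K_i-\sum_{j\in J}K_j\Big)\leq R_n(m+p-1,q).
\end{align}
Equality holds if and only if there are a convex body $A$ of volume $1$ and an index $i_0$ such that
\begin{enumerate}
\item[(a)] $K_{i_0}$ is a translate of $mA$ and every other $K_i$ is a translate of $A$;
\item[(b)] $i_0\in I$, or else $i_0\in J$ and $p=q$;
\item[(c)] $A$ is a simplex if $J\neq\emptyset$.
\end{enumerate}
\end{theorem}

The restriction on $p$ and $q$ costs nothing, because the whole sum may be reflected. For $q=0$, \eqref{eq:A} is the conjecture \eqref{eq:ABS}, and for $m=p=q=1$ it is \eqref{eq:RS}. After rescaling, the theorem also shows that $n$-dimensional lattice polytopes with $\MV(P_1,\dots,P_n)=m$ satisfy
\begin{align}
\label{eq:lattice}
\Vol(P_1+\dots+P_n)\leq(m+n-1)^n,
\end{align}
with equality only for translates of $mA,A,\dots,A$, in some order, where $A$ is a unimodular simplex.

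Our proof adapts the argument of \cite{KM}. With $n$ different bodies at hand, none of them is a suitable candidate for the diagonal. We place there an auxiliary body $A$, which gives a bound in terms of the numbers $V(K_i,A[n-1])$. We then choose $A$ so that the product of these numbers is at most $m$. Such a choice is provided by Gurvits's analogue of the van der Waerden inequality for mixed volumes \cite{Gurvits}. The embedding is what handles the reflected summands. If $J=\emptyset$, that step reduces to Minkowski's inequality, so that \eqref{eq:ABS} itself rests on Gurvits's theorem alone; this consequence seems to have gone unnoticed.

If the $n$ bodies themselves are placed on the diagonal, one obtains a polarized form of \eqref{eq:RS}. This is our second main result.

\begin{theorem}
\label{thm:B}
Let $K_1,\dots,K_n\subset\RR^n$ be convex bodies and let $s>0$. Let $1\leq r\leq n$, and suppose that $r\leq3$ or that there are at most two distinct bodies among $K_1,\dots,K_r$. Then
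\begin{align}
\label{eq:B}
V(K_1-sK_1,\dots,K_n-sK_n)\leq(1+\sqrt s)^{2(n-r)}R_r(1,s)\,V(K_1,\dots,K_n).
\end{align}
In particular, for arbitrary convex bodies,
\begin{align}
\label{eq:B1}
V(K_1-K_1,\dots,K_n-K_n)\leq4^n\,V(K_1,\dots,K_n).
\end{align}
\end{theorem}

Equal simplices show that \eqref{eq:B} is sharp for $r=n$, and that the constant in \eqref{eq:B1} exceeds the optimal one by a factor of at most $2\sqrt n$. We do not know whether $4^n$ can always be replaced by $\binom{2n}n$; see Remark \ref{rem:72}. We have not found the polarized inequality in the literature. Combining \eqref{eq:RS} with the two-sided estimates of \cite{Gurvits} gives it with the constant $\frac{n^n}{n!}\binom{2n}n$, whose exponential order is $(4e)^n$.

Finally, we return to Esterov's original setting, where the polytopes may have lower dimension and neither \cite{ABS} nor \eqref{eq:lattice} applies. Proposition \ref{pro:irr} gives the bound $((2n-1)m)^n$ for all irreducible tuples. This is the correct order in $m$, although we do not obtain the sharp constant there.

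\section{Preliminaries}

We recall the facts about mixed volumes that will be needed, referring to Schneider's book \cite{Schneider} for proofs. From now on $n\geq2$, and $\calK(\RR^n)$ is the family of convex bodies, that is, of non-empty compact convex subsets of $\RR^n$.

\subsection{Mixed volumes}

The mixed volume is symmetric, continuous, translation invariant, and Minkowski linear and monotone in each argument. Applying a linear map $T$ to all the arguments multiplies it by $|\det T|$. The symbol $K[k]$ means that $K$ is repeated $k$ times.

\begin{lemma}[{\cite[Theorem 5.1.8]{Schneider}}]
\label{lem:pos}
One has $V(K_1,\dots,K_n)>0$ if and only if, for every $k$, the sum of any $k$ of the bodies has dimension at least $k$.
\end{lemma}

On $\RR^{2n}=\RR^n\times\RR^n$ we use the maps $\iota_1(x)=(x,0)$, $\iota_2(x)=(0,x)$, $\Delta(x)=(x,x)$, and $\pi(x,y)=y$.

\begin{lemma}[{\cite[Theorem 5.3.1]{Schneider}}]
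\label{lem:fubini}
For $A_1,\dots,A_n\in\calK(\RR^n)$ and $M_1,\dots,M_n\in\calK(\RR^{2n})$,
$$
\binom{2n}nV(\iota_1A_1,\dots,\iota_1A_n,M_1,\dots,M_n)=V(A_1,\dots,A_n)\,V(\pi M_1,\dots,\pi M_n).
$$
\end{lemma}

Since $X\times Y=\iota_1X+\iota_2Y$, the two lemmas and multilinearity give
\begin{align}
\label{eq:split}
\binom{2n}nV(X_1\times Y_1,\dots,X_{2n}\times Y_{2n})=\sum_{S}V\big((X_i)_{i\in S}\big)\,V\big((Y_i)_{i\notin S}\big),
\end{align}
where $S$ runs over the $n$-element subsets of $\{1,\dots,2n\}$.

\subsection{Inequalities}

Let $\calC$ be a tuple of $n-2$ convex bodies. We will use the Alexandrov--Fenchel inequality and its consequence due to Fenchel, see \cite[\S\S7.3--7.4]{Schneider}:
\begin{align}
\label{eq:AF}
V(K,K,\calC)\,V(L,L,\calC)&\leq V(K,L,\calC)^2,\\
\label{eq:Fenchel}
V(K,K,\calC)\,V(L,M,\calC)&\leq2\,V(K,L,\calC)\,V(K,M,\calC).
\end{align}
By \eqref{eq:AF}, if $\calC$ is now a tuple of $n-r$ bodies, the numbers $w_k=V(K[k],L[r-k],\calC)$ form a log-concave sequence. In particular, $w_{k-d}w_{k+d}\leq w_k^2$, and
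\begin{align}
\label{eq:power}
V(X[k],A[n-k])\leq V(X,A[n-1])^k\quad\text{whenever }\vol_n(A)=1.
\end{align}
(Both statements are immediate for bodies with interior points and extend by continuity.) The case $k=n$ of \eqref{eq:power} is Minkowski's inequality. If $X$ has interior points, equality holds in it only when $X$ is homothetic to $A$ \cite[Theorem 7.2.1]{Schneider}. The general Brunn--Minkowski theorem \cite[Theorem 7.4.5]{Schneider} states that $t\mapsto V((K+tL)[r],\calC)^{1/r}$ is concave on $[0,\infty)$.

Lastly, simplices give equality in \eqref{eq:God} for every $k$, and they are the only bodies with interior points that do so for $k=1$; see \cite[\S1.1]{KM}.

\subsection{Gurvits's inequality}

The next result is taken from \cite{Gurvits}. We reproduce the short argument, in the normalization used below.

\begin{lemma}[Gurvits]
\label{lem:gurvits}
If $K_1,\dots,K_n\in\calK(\RR^n)$ have interior points, then
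$$
\inf_{x_1,\dots,x_n>0}\frac{\vol_n(x_1K_1+\dots+x_nK_n)}{n^nx_1\cdots x_n}\leq V(K_1,\dots,K_n).
$$
\end{lemma}

\begin{proof}
For $1\leq j\leq n$, put
$$
f_j(x_1,\dots,x_j):=V\big((x_1K_1+\dots+x_jK_j)[j],K_{j+1},\dots,K_n\big),\qquad c_j:=\inf_{x>0}\frac{f_j(x)}{j^jx_1\cdots x_j}.
$$
We have to show that $c_n\leq c_1$. Let $j\geq2$, fix $x\in(0,\infty)^{j-1}$, and write $\alpha:=f_j(x,0)$ and $\beta:=f_{j-1}(x)$. Both numbers are positive, and the derivative of $t\mapsto f_j(x,t)$ at $0$ equals $j\beta$. The concave function $t\mapsto f_j(x,t)^{1/j}$ lies below its tangent at $0$, so $f_j(x,t)\leq\alpha(1+t\beta/\alpha)^j$. For $t=\alpha/((j-1)\beta)$ this reads
$$
\frac{f_j(x,t)}{j^j\,t}\leq\frac{f_{j-1}(x)}{(j-1)^{j-1}}.
$$
Dividing by $x_1\cdots x_{j-1}$ and taking the infimum gives $c_j\leq c_{j-1}$.
\end{proof}

\section{Proof of the volume bound}
\label{s:bound}

In this section we establish \eqref{eq:A}. We begin with the argument of Kotrbat\'y and Mouamine \cite[\S3]{KM}, written so that the bodies on the diagonal are unrelated to the remaining ones.

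\begin{proposition}
\label{pro:diag}
For all $A_i,X_i,Y_i\in\calK(\RR^n)$, $1\leq i\leq n$, one has
\begin{multline*}
V(A_1,\dots,A_n)\,V(X_1-Y_1,\dots,X_n-Y_n)\\
\leq\binom{2n}nV(A_1\times A_1,\dots,A_n\times A_n,X_1\times Y_1,\dots,X_n\times Y_n).
\end{multline*}
\end{proposition}

\begin{proof}
The map $T(x,y)=(y,x-y)$ has $|\det T|=1$ and satisfies $T\Delta A_i=\iota_1A_i$ and $\pi T(X_i\times Y_i)=X_i-Y_i$. By Lemma \ref{lem:fubini}, the left-hand side therefore equals
$$
\binom{2n}nV(\Delta A_1,\dots,\Delta A_n,X_1\times Y_1,\dots,X_n\times Y_n).
$$
It remains to use the inclusions $\Delta A_i\subset A_i\times A_i$ and monotonicity.
\end{proof}

\begin{corollary}
\label{cor:diff}
Let $A,X,Y\in\calK(\RR^n)$ with $\vol_n(A)=1$. Then
$$
\vol_n(X-Y)\leq R_n\big(V(X,A[n-1]),V(Y,A[n-1])\big).
$$
\end{corollary}

\begin{proof}
Fix $0\leq k\leq n$. Apply Proposition \ref{pro:diag} with all $A_i$ equal to $A$, taking $(X_i,Y_i)=(X,\{0\})$ for $k$ indices and $(X_i,Y_i)=(\{0\},Y)$ for the others. A set $S$ can contribute to \eqref{eq:split} only if it contains all the entries $X\times\{0\}$ and none of the entries $\{0\}\times Y$. It then contains $n-k$ of the $n$ entries $A\times A$. Hence
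\begin{align}
\label{eq:rKT}
V(X[k],-Y[n-k])\leq\binom nkV(X[k],A[n-k])\,V(Y[n-k],A[k]).
\end{align}
Estimate both factors by \eqref{eq:power}, multiply by $\binom nk$, and sum over $k$.
\end{proof}

With $Y$ in place of $-Y$ on the left, \eqref{eq:rKT} is the reverse Khovanskii--Teissier inequality of Lehmann and Xiao \cite{LX}; see also \cite{Xiao}. We now select the auxiliary body.

\begin{lemma}
\label{lem:aux}
Let $K_1,\dots,K_n\in\calK(\RR^n)$ have volume at least $1$, and let $m=V(K_1,\dots,K_n)$. There is a convex body $A$ of volume $1$ such that the numbers $v_i:=V(K_i,A[n-1])$ satisfy
\begin{align}
\label{eq:aux}
v_i\geq1\quad(1\leq i\leq n),\qquad v_1\cdots v_n\leq m,\qquad A=\frac1n\sum_{i=1}^n\frac1{v_i}K_i.
\end{align}
\end{lemma}

\begin{proof}
The polynomial $f(x)=\vol_n(x_1K_1+\dots+x_nK_n)$ satisfies $f(x)\geq\max_ix_i^n$ on $(0,\infty)^n$. It therefore attains its minimum on the set where $x_1\cdots x_n=1$. By homogeneity, the infimum in Lemma \ref{lem:gurvits} is attained at a point $x$ with $f(x)=1$. Put $A:=x_1K_1+\dots+x_nK_n$.

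At this point the logarithmic derivatives of $f(x)/(x_1\cdots x_n)$ vanish. Since $\partial_if(x)=nv_i$, this means that $nx_iv_i=1$ for all $i$. We obtain the formula for $A$, and also
$$
v_1\cdots v_n=\frac{f(x)}{n^nx_1\cdots x_n}\leq m
$$
by Lemma \ref{lem:gurvits}. Finally, $v_i^n\geq\vol_n(K_i)\geq1$ by Minkowski's inequality.
\end{proof}

What is left is an elementary optimization. We will use that for real numbers $t_1,\dots,t_\ell\geq1$,
\begin{align}
\label{eq:sumprod}
t_1+\dots+t_\ell\leq t_1\cdots t_\ell+\ell-1,
\end{align}
with equality if and only if at most one $t_i$ exceeds $1$. This follows by induction from $(t_1-1)(t_2-1)\geq0$. We will also use the identity
\begin{align}
\label{eq:R}
R_n(x,y)=\sum_{0\leq j\leq n/2}\binom n{2j}\binom{2j}j(xy)^j(x+y)^{n-2j}.
\end{align}
Indeed, both sides equal the constant term, as a Laurent polynomial in $z$, of
$$
(x+z)^n(1+y/z)^n=(x+y+z+xy/z)^n.
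$$

\begin{proposition}
\label{pro:bound}
Under the assumptions of Theorem \ref{thm:A}, the inequality \eqref{eq:A} holds.
\end{proposition}

\begin{proof}
Take $A$ and $v_1,\dots,v_n$ from Lemma \ref{lem:aux}, and set $x:=\sum_{i\in I}v_i$ and $y:=\sum_{j\in J}v_j$. By Corollary \ref{cor:diff} and the linearity of the mixed volume, the left-hand side of \eqref{eq:A} is at most $R_n(x,y)$. In view of \eqref{eq:R}, it is enough to prove that
\begin{align}
\label{eq:two}
x+y\leq(m+p-1)+q\qquad\text{and}\qquad xy\leq(m+p-1)\,q.
\end{align}
The first inequality follows from \eqref{eq:aux} and \eqref{eq:sumprod}. The second is trivial for $q=0$, so let $q\geq p$. The products $\mu:=\prod_{i\in I}v_i$ and $\nu:=\prod_{j\in J}v_j$ satisfy $\mu,\nu\geq1$ and $\mu\nu\leq m$. Hence $\mu\leq m$ and $\mu+\nu\leq m+1$. Using \eqref{eq:sumprod} once more, we get
\begin{align*}
xy&\leq(\mu+p-1)(\nu+q-1)\\
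&=\mu\nu+(q-p)\mu+(p-1)(\mu+\nu)+(p-1)(q-1)\\
&\leq m+(q-p)m+(p-1)(m+1)+(p-1)(q-1)\\
&=(m+p-1)\,q.\qedhere
\end{align*}
\end{proof}

\section{Equality cases of the volume bound}
\label{s:equality}

The proof of Proposition \ref{pro:bound} involves Lemma \ref{lem:gurvits} and the monotonicity of mixed volumes, but we will not need their equality cases. The numerical step already forces all but one of the numbers $v_i$ to equal $1$, and then Minkowski's inequality identifies the bodies.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Only the statement about equality remains. Suppose that equality holds in \eqref{eq:A}, and keep the notation of the last proof. Since $n\geq2$, the sum \eqref{eq:R} contains the terms $j=0$ and $j=1$, so both inequalities in \eqref{eq:two} are equalities.

By \eqref{eq:aux} and the equality case of \eqref{eq:sumprod}, the first of them yields an index $i_0\in I\cup J$ such that $v_{i_0}=m$ and $v_i=1$ for all $i\neq i_0$. If $m=1$, we choose $i_0\in I$. If $m>1$ and $i_0\in J$, then $xy=p(m+q-1)$, which equals $(m+p-1)q$ only for $p=q$. This proves (b).

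For $i\neq i_0$ we have $1=v_i^n\geq\vol_n(K_i)\geq1$. Thus $K_i$ is homothetic to $A$ and has the same volume, so it is a translate of $A$. The last formula in \eqref{eq:aux} now shows that $nA$ is a translate of $(n-1)A+m^{-1}K_{i_0}$. Comparing support functions, we see that $K_{i_0}$ is a translate of $mA$. This proves (a).

Conversely, let (a) and (b) hold for some body $A$ of volume $1$. Then $V(K_1,\dots,K_n)=m$, and up to a translation and a reflection the body in \eqref{eq:A} is $(m+p-1)A-qA$. Its volume is
$$
\sum_{k=0}^n\binom nk(m+p-1)^kq^{n-k}\,V(A[k],-A[n-k]).
$$
For $q=0$ this is $R_n(m+p-1,0)$, whatever the shape of $A$. For $q>0$ it equals $R_n(m+p-1,q)$ exactly when $A$ gives equality in \eqref{eq:God} for every $k$, that is, when $A$ is a simplex. Hence, given (a) and (b), equality in \eqref{eq:A} is equivalent to (c).
\end{proof}

\section{The Rogers--Shephard inequality for mixed volumes}
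\label{s:RS}

We now prove Theorem \ref{thm:B}. Fix $s>0$. Proposition \ref{pro:diag} with $A_i=X_i=K_i$ and $Y_i=sK_i$ gives
\begin{multline}
\label{eq:start}
V(K_1,\dots,K_n)\,V(K_1-sK_1,\dots,K_n-sK_n)\\
\leq\binom{2n}nV(K_1\times K_1,K_1\times sK_1,\dots,K_n\times K_n,K_n\times sK_n).
\end{multline}
When all the bodies coincide, \eqref{eq:split} evaluates the right-hand side. In general it produces products of mixed volumes that can be larger than $V(K_1,\dots,K_n)^2$. We therefore estimate the right-hand side of \eqref{eq:start} in $\RR^{2n}$, one pair of arguments at a time.

Call a pair of bodies in $\RR^{2n}$ \emph{admissible} if it is $(K\times K,K\times sK)$ or $(\iota_1K,\iota_2K)$ for some $K\in\calK(\RR^n)$.

\begin{lemma}
\label{lem:swap}
Let $K\in\calK(\RR^n)$ and let $\calC$ consist of $n-1$ admissible pairs. Then
$$
V(K\times K,K\times sK,\calC)\leq(1+\sqrt s)^2\,V(\iota_1K,\iota_2K,\calC).
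$$
\end{lemma}

\begin{proof}
The map $\sigma(x,y)=(s^{-1/2}y,s^{1/2}x)$ has $|\det\sigma|=1$. For every $L\in\calK(\RR^n)$,
\begin{align*}
\sigma(L\times L)&=s^{-1/2}(L\times sL),&\sigma(L\times sL)&=s^{1/2}(L\times L),\\
\sigma(\iota_1L)&=s^{1/2}\iota_2L,&\sigma(\iota_2L)&=s^{-1/2}\iota_1L.
\end{align*}
So $\sigma$ interchanges the members of an admissible pair up to reciprocal factors, and $V(\,\cdot\,,\cdot\,,\sigma\calC)=V(\,\cdot\,,\cdot\,,\calC)$. Write $w_{ij}:=V(\iota_iK,\iota_jK,\calC)$. Applying $\sigma$ to all the arguments, we find that $w_{11}=sw_{22}$. Together with the inequality $w_{11}w_{22}\leq w_{12}^2$ from \eqref{eq:AF}, this gives $w_{11}=sw_{22}\leq\sqrt s\,w_{12}$. Consequently,
\[
V(K\times K,K\times sK,\calC)=w_{11}+(1+s)w_{12}+sw_{22}\leq(1+s+2\sqrt s)\,w_{12}.\qedhere
\]
\end{proof}

For $s=1$ and boxes with edges parallel to the axes, mixed volumes are permanents. Iterating Lemma \ref{lem:swap} then recovers the inequality $\per(M\otimes J_2)\leq4^n(\per M)^2$, where $M$ is a non-negative $n\times n$ matrix and $J_2$ is the $2\times2$ matrix of ones. This is a special case of an inequality of Bang; see \cite{Friedland}.

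\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $m:=V(K_1,\dots,K_n)$. If $m=0$, the left-hand side of \eqref{eq:B} vanishes by Lemma \ref{lem:pos}, since $K_i$ and $K_i-sK_i$ have parallel affine hulls. Assume that $m>0$.

Apply Lemma \ref{lem:swap} successively to the pairs with indices $n,n-1,\dots,r+1$ in \eqref{eq:start}. At each step the other arguments form admissible pairs. We obtain
$$
m\,V(K_1-sK_1,\dots,K_n-sK_n)\leq(1+\sqrt s)^{2(n-r)}\,W,
$$
where
$$
W:=\binom{2n}nV\big((K_i\times K_i,K_i\times sK_i)_{i\leq r},(\iota_1K_j,\iota_2K_j)_{j>r}\big).
$$
Now expand $W$ by \eqref{eq:split}, and let $\calC:=(K_{r+1},\dots,K_n)$. A set $S$ that contributes must contain every entry $\iota_1K_j$ and no entry $\iota_2K_j$, so it contains $r$ of the first $2r$ entries. There are $\binom rk^2$ such sets that omit exactly $k$ entries of the form $K_i\times sK_i$. Each of them contributes
\begin{align}
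\label{eq:term}
s^k\,V(K_1[\alpha_1],\dots,K_r[\alpha_r],\calC)\,V(K_1[2-\alpha_1],\dots,K_r[2-\alpha_r],\calC)
\end{align}
for some $\alpha\in\{0,1,2\}^r$ with $\alpha_1+\dots+\alpha_r=r$.

We claim that \eqref{eq:term} is at most $s^km^2$. If $r\leq3$, then either all $\alpha_i$ equal $1$, or exactly one equals $2$ and exactly one equals $0$; in the latter case the claim is \eqref{eq:AF}. If only two bodies $K$ and $L$ occur among $K_1,\dots,K_r$, the claim is the inequality $w_{j-d}w_{j+d}\leq w_j^2$ for the sequence $w_j=V(K[j],L[r-j],\calC)$.

Therefore $W\leq R_r(1,s)\,m^2$, and dividing by $m$ gives \eqref{eq:B}. Taking $r=s=1$ yields \eqref{eq:B1}.
\end{proof}

\begin{remark}
\label{rem:72}
The constant $\binom{2n}n$ cannot be reached from \eqref{eq:start} alone. Let $n=4$, $s=1$, and $K_i=[0,e_i]+[0,e_{i+1}]$, with indices modulo $4$. If $M$ is the matrix of side lengths, then $\per M=2$ and $\per(M\otimes J_2)=2^4(2^4+2)$. Thus the right-hand side of \eqref{eq:start} equals $72\,V(K_1,\dots,K_4)^2$, whereas $\binom84=70$. These squares are centrally symmetric, so they do not contradict the polarized inequality with the constant $\binom{2n}n$.
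\end{remark}

\section{Irreducible tuples of lattice polytopes}
\label{s:irr}

For bodies of lower dimension, the bound $v_i\geq1$ in Lemma \ref{lem:aux} is no longer available. For lattice polytopes, integrality can take its place if one is content with the order of growth. We write $h_K$ for the support function of $K$.

\begin{proposition}
\label{pro:irr}
If $(P_1,\dots,P_n)$ is an irreducible tuple of lattice polytopes in $\RR^n$ with $\MV(P_1,\dots,P_n)=m$, then
$$
\Vol(P_1+\dots+P_n)\leq\big((2n-1)m\big)^n.
$$
\end{proposition}

\begin{proof}
By Lemma \ref{lem:pos}, $m>0$. For $K\in\calK(\RR^n)$, let $\gamma_i(K)$ be the normalized mixed volume of the tuple in which $P_i$ is replaced by $K$, and put $m_{ij}:=\gamma_i(P_j)$. Then $m_{ii}=m$. For distinct $i,j,k$, the inequalities \eqref{eq:AF} and \eqref{eq:Fenchel}, with $\calC=(P_l)_{l\neq i,j}$, give
$$
m_{ij}m_{ji}\leq m^2\qquad\text{and}\qquad m_{ij}m_{jk}\leq2m\,m_{ik}.
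$$

We first show that there is an index $i$ with $m_{ij}\leq2m$ for all $j$. Otherwise we could find distinct indices $i_1,\dots,i_r$, $r\geq2$, such that $m_{i_1i_2},\dots,m_{i_{r-1}i_r},m_{i_ri_1}$ all exceed $2m$. The second inequality above would then give $m_{i_1i_l}>2m$ for $l=2,\dots,r$, by induction on $l$. For $l=r$ this contradicts the first inequality.

Fix such an $i$, let $P:=P_1+\dots+P_n$, and put $d:=\gamma_i(P)$. Then $d\leq(2n-1)m$. By the formula for the mixed area measure of polytopes \cite[\S5.1]{Schneider},
$$
\gamma_i(K)=h_K(u_1)+\dots+h_K(u_N)\qquad\text{for all }K\in\calK(\RR^n),
$$
where the $u_l\in\ZZ^n$ are primitive vectors, each repeated as many times as the normalized mixed volume of the corresponding faces of the polytopes $P_j$, $j\neq i$. Translation invariance gives $u_1+\dots+u_N=0$. Irreducibility and Lemma \ref{lem:pos} show that $\gamma_i$ is positive on every non-degenerate segment, so the $u_l$ span $\RR^n$.

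We may assume that $u_1,\dots,u_n$ are linearly independent and, after translating $P$, that $h_P(u_l)=0$ for $l\leq n$. By the subadditivity of $h_P$,
$$
h_P(-u_1-\dots-u_n)=h_P(u_{n+1}+\dots+u_N)\leq\sum_{l>n}h_P(u_l)=d.
$$
Hence the map $x\mapsto(-\langle x,u_l\rangle)_{l\leq n}$ sends $P$ into the simplex $\{y\geq0:y_1+\dots+y_n\leq d\}$. The determinant of this map is a non-zero integer, and so $\Vol(P)\leq d^n$.
\end{proof}

The extremizers of \eqref{eq:lattice} are irreducible, so the exponent of $m$ in Proposition \ref{pro:irr} cannot be lowered. We leave open whether \eqref{eq:lattice} itself holds for all irreducible tuples.

\end{document}
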